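\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\gll}{\mathfrak{gl}}
\newcommand{\wsll}{\widehat{\mathfrak{sl}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Yp}{\mathrm{Y}^+}
\newcommand{\DY}{\mathrm{DY}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\R}{\overline{R}}
\newcommand{\vac}{\mathbf{1}}
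\newcommand{\ot}{\otimes}
\newcommand{\es}{\mathsf{e}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bp}{\mathbf{p}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\qdet}{qdet}

\begin{document}

\title[Principal subspaces of quantum standard modules]{Principal subspaces of quantum standard modules in type $A_{N-1}^{(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deform every standard $\wsll_N$-module of level $k\geqslant 1$ to a module for the double Yangian. For the vacuum weight this gives the simple quotient of the Etingof--Kazhdan quantum affine vertex algebra. Inside these modules we find the classical limits, presentations and topological bases of all principal subspaces of Feigin--Stoyanovsky type. For $N=2$ we deduce that the theorem of Butorac and Ko\v{z}i\'{c} on the relation $x^+(z)x^+(z+th)\cdots x^+(z+kth)=0$, proved by them for $t=0$, holds for all $t\in\CC$ and extends to all highest weights. We also show that arithmetic progressions are the only shifts which give the correct classical limit, and that only $t=\pm1$ is realized in a quotient of the whole quantum vertex algebra.
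\end{abstract}

\maketitle

\section{Introduction}

Principal subspaces of modules for affine Lie algebras go back to Feigin and Stoyanovsky \cite{FS}. For $\wsll_2$ at level $k$ they are governed by the Lepowsky--Primc relation $x_\alpha(z)^{k+1}=0$ \cite{LP}, which leads to their presentations \cite{CLM} and to their quasi-particle bases \cite{FS,G}. In higher rank they can be attached to the nilradical of a Borel subalgebra, or to a commutative nilradical of a maximal parabolic subalgebra. The second choice gives the subspaces of Feigin--Stoyanovsky type, studied for $\wsll_N$ by Primc \cite{P} and Trup\v{c}evi\'{c} \cite{T}.

Butorac and Ko\v{z}i\'{c} \cite{BK} defined a principal subspace $W$ of the Etingof--Kazhdan quantum vertex algebra $\Vc_k(\sll_2)$ \cite{EK5}, together with the ideals $\Ic^t\subset W$, $t\in\CC$, given by
\begin{equation}\label{intro}
x^+(z)\,x^+(z+th)\cdots x^+(z+kth)=0.
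\end{equation}
Their main theorem \cite[Thm.~4.7]{BK} states that $W/\Ic^0$ has a quasi-particle basis and that its classical limit is the principal subspace of $L(k\Lambda_0)$. At $t=0$ relation \eqref{intro} is undeformed, and the case $t\neq0$ was left open \cite[Rem.~4.11]{BK}. Moreover, $W/\Ic^0$ is defined by relations, and not as a subspace of a quantum counterpart of $L(k\Lambda_0)$.

In this paper we construct such a counterpart $\Lc(\Lambda)$ for all $N\geqslant2$ and all dominant integral weights $\Lambda$ of level $k\geqslant 1$. It is the quotient of an induced module for the double Yangian by one explicit singular vector, and its classical limit is $L(\Lambda)$ (Theorem \ref{flat}). For $\Lambda=k\Lambda_0$ it is the unique simple quotient $\Lc_k(\sll_N)$ of the quantum vertex algebra $\Vc_k(\sll_N)$ (Theorem \ref{simple}). Our main result, Theorem \ref{main}, gives the classical limit, a presentation and a topological basis of every principal subspace of Feigin--Stoyanovsky type in $\Lc(\Lambda)$. We do not treat the Borel nilradical for $N\geqslant3$. Its principal subspace does not deform to a quantum vertex subalgebra of $\Vc_k(\sll_N)$; see Remark \ref{nogo}.

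For $N=2$ we obtain a complete description of the family \eqref{intro}. The theorem of \cite{BK} holds for all $t$ and all highest weights (Theorem \ref{allt}). The ideal $\Ic^t$ lies in a proper ideal of $\Vc_k(\sll_2)$ exactly when $t=\pm1$ (Proposition \ref{pm}). Finally, a relation $x^+(z+a_0h)\cdots x^+(z+a_kh)=0$ has the correct classical limit if and only if the $a_i$ form an arithmetic progression (Theorem \ref{shifts}).

Apart from \cite{BK}, the closest earlier results concern level one. They are Iohara's bosonic modules \cite{I} and the Feigin--Stoyanovsky-type bases found for $N=2$ by Butorac, Jing, Ko\v{z}i\'{c} and Yang \cite{BJKY}. Another family of quantum vertex algebras is built from Drinfeld currents by Kong and Li \cite{KL} and by Kong \cite{K1,K2}. At positive integer levels Kong constructs quotients in that family, and in \cite{K1} he identifies their classical limits with the simple affine vertex algebras. We work with the Etingof--Kazhdan structure and do not use these results. For quantum affine algebras, multiplicative versions of \eqref{intro} are due to Ding and Miwa \cite{DM} and Ding and Feigin \cite{DF}, and the corresponding principal subspaces were studied in \cite{Ko}. On the dual side these relations become the wheel conditions of \cite{FJMM}.

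\section{Principal subspaces of standard \texorpdfstring{$\wsll_N$}{slN}-modules}

Fix integers $N\geqslant 2$, $k\geqslant1$ and $k\geqslant\lambda_1\geqslant\dots\geqslant\lambda_N=0$. The weights
$$
\Lambda=(k-\lambda_1)\Lambda_0+\sum_{i=1}^{N-1}(\lambda_i-\lambda_{i+1})\Lambda_i
$$
are all the dominant integral weights of level $k$. For $i<j$ set
$$
l_{ij}=k+1-\lambda_i+\lambda_j\geqslant 1.
$$
Let $E_{ij}$ be the standard basis of $\gll_N$ and write $y(r)=y\ot t^r$. For a subalgebra $\mathfrak a\subseteq\sll_N$ put $\mathfrak a^-=\mathfrak a\ot t^{-1}\CC[t^{-1}]$. Let $M$ be the irreducible $\gll_N$-module of highest weight $\lambda$, with highest weight vector $v_\Lambda$. Denote by $V(\Lambda)=\U(\sll_N^-)\ot M$ the generalized Verma module of level $k$. It has a largest proper submodule $J(\Lambda)$, and $L(\Lambda)=V(\Lambda)/J(\Lambda)$ is the standard module.

\begin{lem}\label{classical}
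\textup{(a)} The module $J(\Lambda)$ is generated by $E_{1N}(-1)^{l_{1N}}v_\Lambda$.

\textup{(b)} Every homomorphism from a submodule of $J(\Lambda)$ to $L(\Lambda)$ is zero.

\textup{(c)} Let $i<j$. If $w\in L(\Lambda)$ satisfies $E_{ji}(1)w=0$ and $(E_{ii}-E_{jj})w=\mu w$ with $\mu>k$, then $w=0$.
\end{lem}

\begin{proof}
Part (a) follows from \cite[Cor.~10.4]{Kac}. A nonzero map as in (b) would be surjective and would commute with the Sugawara operator $L_0$. However, the lowest eigenvalue of $L_0$ on $L(\Lambda)$ does not occur in $J(\Lambda)$. In (c), the $\sll_2$-triple $E_{ji}(1)$, $k-E_{ii}+E_{jj}$, $E_{ij}(-1)$ acts locally finitely on $L(\Lambda)$, so it has no highest weight vector of negative weight.
\end{proof}

Fix $1\leqslant m<N$. For $i\leqslant m<j$ let $\g_1^{ij}$ be the span of all $E_{ab}$ with $a\leqslant i$ and $b\geqslant j$, and put $\g_1=\g_1^{m\,m+1}$. This is a commutative subalgebra, and the corresponding principal subspace is
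$$
W_{L(\Lambda)}=\U(\g_1^-)\,v_\Lambda\subset L(\Lambda).
$$
Write $y^+(u)=\sum_{r\geqslant1}y(-r)u^{r-1}$. Let $I_\Lambda$ be the ideal of the polynomial algebra $\U(\g_1^-)$ generated by the coefficients of
\begin{equation}\label{clrel}
y^+(u)^{k+1}\quad(y\in\g_1)\qquad\text{and by}\qquad y(-1)^{l_{ij}}\quad (y\in\g_1^{ij},\ i\leqslant m<j),
\end{equation}
where $y$ runs over matrices of rank one. Call a monomial in $\U(\g_1^-)$ \emph{admissible} if it is divisible by none of
\begin{align*}
&E_{i_1j_s}(-r-1)\cdots E_{i_sj_1}(-r-1)\,E_{i_{s+1}j_l}(-r)\cdots E_{i_lj_{s+1}}(-r)&&\text{with } l=k+1,\\
&E_{i_1j_l}(-1)\cdots E_{i_lj_1}(-1)&&\text{with } l\geqslant l_{i_lj_l},
\end{align*}
where $i_1\leqslant\dots\leqslant i_l\leqslant m<j_l\leqslant\dots\leqslant j_1$, $r\geqslant1$ and $0\leqslant s\leqslant k$. If we write $y=\sum\xi_a\eta_bE_{ab}$ in \eqref{clrel} and extract the coefficients of monomials in $\xi,\eta,u$, we get relations with these leading terms, for the order used in \cite{T}. The basis theorem of \cite{T} and the presentation \cite[Thm.~14]{T} take the following form.

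\begin{thm}[\cite{T}]\label{trup}
The kernel of the map $\U(\g_1^-)\to W_{L(\Lambda)}$, $a\mapsto av_\Lambda$, is $I_\Lambda$. The admissible monomials applied to $v_\Lambda$ form a basis of $W_{L(\Lambda)}$.
\end{thm}

For $N=2$ and $\Lambda=k_0\Lambda_0+k_1\Lambda_1$ this is the presentation from \cite{FS,CLM}. In that case define the quasi-particles by $E_{12}^+(u)^l=\sum_{r\geqslant l}x_{l\alpha}(-r)u^{r-l}$. By \cite{FS,G}, another basis of $W_{L(\Lambda)}$ consists of the vectors $x_{l_r\alpha}(n_r)\cdots x_{l_1\alpha}(n_1)v_\Lambda$ with $r\geqslant0$ and
\begin{equation}\label{cond}
\begin{gathered}
k\geqslant l_1\geqslant\dots\geqslant l_r\geqslant1,\qquad n_s\leqslant-(2s-1)l_s-\max\{0,l_s-k_0\},\\
n_{s+1}\leqslant n_s-2l_s\quad\text{if}\quad l_{s+1}=l_s .
\end{gathered}
\end{equation}

\section{Quantum affine vertex algebra in type \texorpdfstring{$A_{N-1}^{(1)}$}{A(N-1)(1)}}

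All algebras, induced modules and tensor products over $\CC[[h]]$ are $h$-adically completed. Let $V$ be a topologically free $\CC[[h]]$-module. For a vector or a submodule of $V$, a bar denotes its image in the classical limit $V/hV$. A submodule $U$ is \emph{saturated} if $hv\in U$ implies $v\in U$. We say that a formal series lies in $U$, or preserves $U$, if all its coefficients do.

\begin{lem}\label{hadic}
\textup{(a)} If $U\subseteq V$ is closed and saturated, then $U$ and $V/U$ are topologically free, with classical limits $\bar U$ and $\bar V/\bar U$.

\textup{(b)} If $U'\subseteq U$ are closed submodules, $U$ is saturated and $\bar U'=\bar U$, then $U'=U$.

\textup{(c)} A family in $V$ whose classical limit is linearly independent is a topological basis of its closed span, and this span is saturated.
\end{lem}

\begin{proof}
In (a) both modules are separated, complete and torsion-free, and $U\cap hV=hU$. In (b) we have $U=U'+hU$, and we iterate this equality. For (c), extend the classical family to a basis of $\bar V$ and lift it to identify $V$ with $\bar V[[h]]$.
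\end{proof}

Let $e_{ij}\in\End\CC^N$ be the matrix units and $P$ the permutation operator on $\CC^N\ot\CC^N$. Put $R(u)=1-hPu^{-1}$ and $\R(u)=g(u)R(u)$, where $g(u)\in1+\frac hu\CC[[h/u]]$ is determined by $g(u+Nh)=g(u)(1-h^2u^{-2})$. Negative powers of a sum are expanded in negative powers of its first summand. The double Yangian $\DY_c$ for $\gll_N$ at level $c\in\CC$ is generated by the elements $t_{ij}^{(\pm r)}$, $r\geqslant1$. They are arranged into the matrices $T^\pm(u)=\sum e_{ij}\ot t^\pm_{ij}(u)$ with
$$
t^-_{ij}(u)=\delta_{ij}+h\sum_{r\geqslant1}t_{ij}^{(r)}u^{-r},\qquad t^+_{ij}(u)=\delta_{ij}-h\,x_{ij}(u),\qquad x_{ij}(u)=\sum_{r\geqslant1}t_{ij}^{(-r)}u^{r-1},
$$
and the defining relations are
\begin{align}
R(u-v)\,T_1^\pm(u)\,T_2^\pm(v)&=T_2^\pm(v)\,T_1^\pm(u)\,R(u-v),\label{rtt}\\
\R(u-v+hc)\,T_1^-(u)\,T_2^+(v)&=T_2^+(v)\,T_1^-(u)\,\R(u-v).\label{mixed}
\end{align}
Our $T^-(u)$ is the matrix $T(u+hc/2)$ of \cite{JKMY}.

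We use the following facts; see \cite[Sects.~2 and 4]{JKMY} and \cite[Sect.~3]{EK3}. Multiplication identifies $\DY_c$ with the tensor product of the dual Yangian, generated by the $t_{ij}^{(-r)}$, and the Yangian, generated by the $t_{ij}^{(r)}$. These generators have the classical limits $E_{ij}(-r)$ and $E_{ij}(r-1)$ in $\U(\widehat{\gll}_N)$ at level $c$, where the invariant form is $\tr(xy)-\frac1N\tr x\tr y$. The coefficients of $h^{-1}(\qdet T^+(u)-1)$ are central in $\DY_c$. The quotient $\Yp$ of the dual Yangian by the closed ideal which they generate is topologically free, with classical limit $\U(\sll_N^-)$.

The elements $t^{(1)}_{ab}$ span a copy of $\gll_N$, and we denote them by $E_{ab}$. The coefficients of $u^{-1}$ in \eqref{rtt} and \eqref{mixed} give
\begin{equation}\label{adj}
[E_{ab},T^\pm(v)]=[e_{ba},T^\pm(v)].
\end{equation}

Let the Yangian act on $M[[h]]$ through the evaluation homomorphism
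\begin{equation}\label{ev}
t^-_{ij}(u)\mapsto\delta_{ij}+hE_{ij}u^{-1}.
\end{equation}
Induce this module to $\DY_k$ and factor out the above central elements. We obtain a topologically free $\DY_k$-module
$$
\Vc(\Lambda)=\Yp\ot M[[h]],
$$
whose classical limit is the $\wsll_N$-module $V(\Lambda)$. The trivial module $M=\CC$ gives in the same way the vacuum module $\Vc_c(\sll_N)=\Yp\vac$ at any level $c$. Thus $\Vc(k\Lambda_0)=\Vc_k(\sll_N)$.

For $u=(u_1,\dots,u_n)$ set $T^\pm_{[n]}(u)=T_1^\pm(u_1)\cdots T_n^\pm(u_n)$ and $z+u=(z+u_1,\dots,z+u_n)$. The entries of $T^\pm_{[n]}(u)$ are $t^\pm_{\bi\bj}(u)=t^\pm_{i_1j_1}(u_1)\cdots t^\pm_{i_nj_n}(u_n)$.

\begin{thm}[{\cite[Thm.~2.3]{EK5}; see also \cite[Thm.~4.1]{JKMY}}]\label{ek}
The module $\Vc_c(\sll_N)$ is a quantum vertex algebra whose classical limit is the universal affine vertex algebra of level $c$. Its translation operator $D$ is the derivation of $\Yp$ given by $DT^+(u)=\frac{d}{du}T^+(u)$. Its vertex operator map and braiding satisfy
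\begin{gather}
Y\big(T^+_{[n]}(u)\vac,z\big)=T^+_{[n]}(z+u)\,T^-_{[n]}(z+u)^{-1},\label{ymap}\\
\sum_{\bp}\Sc(z)\big(t^+_{\bp\bj}(u)\vac\ot t^-_{\bi\bp}(z+u-hc)\,b\big)=\sum_{\bp}t^+_{\bi\bp}(u)\vac\ot t^-_{\bp\bj}(z+u)\,b\label{smap}
\end{gather}
for all $n\geqslant0$ and $b\in\Vc_c(\sll_N)$.
\end{thm}

In the references, \eqref{smap} is written for $b=T^+_{[n']}(v)\vac$, with the action of $T^-$ replaced by the products of $R$-matrices coming from \eqref{mixed}. We also use the general properties \cite[Sect.~1]{EK5}
\begin{equation}\label{axioms}
\Sc(z)\equiv1\bmod h,\quad \Sc_{21}(z)=\Sc(-z)^{-1},\quad Y(a,z)b=e^{zD}Y(-z)\Sc(-z)(b\ot a).
\end{equation}
As in \cite{BK}, an \emph{ideal} of a quantum vertex algebra $V$ is a closed saturated submodule $U$ such that $Y(z)$ maps $V\ot U$ and $U\ot V$ to $U$, while $\Sc(z)$ preserves both $V\ot U$ and $U\ot V$. The next lemma will handle the braiding.

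\begin{lem}\label{braid}
Let $U_1,U_2\subseteq\Vc_c(\sll_N)$ be closed saturated submodules and let $\mathcal P$ be a set of pairs of multi-indices of length $n$. Suppose that for all $(\bi,\bj)\in\mathcal P$:
\begin{enumerate}
\item for each $\bp$, either $t^-_{\bi\bp}$ annihilates $U_2$, or it preserves $U_2$ and $(\bp,\bj)\in\mathcal P$;
\item the right hand side of \eqref{smap} lies in $U_1\ot U_2$ for all $b\in U_2$.
\end{enumerate}
Then $\Sc(z)(t^+_{\bi\bj}(u)\vac\ot b)$ lies in $U_1\ot U_2$ for all $(\bi,\bj)\in\mathcal P$ and $b\in U_2$.
\end{lem}

\begin{proof}
As $U_2$ is saturated, $h^{-1}(t^-_{\bi\bp}-\delta_{\bi\bp})$ preserves it. Hence \eqref{smap} expresses each series in question, modulo $U_1\ot U_2$, as $h$ times a combination of series of the same kind. By induction they all lie in $U_1\ot U_2$ modulo every power of $h$. The claim follows because $U_1\ot U_2$ is closed.
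\end{proof}

Note that $U_1\ot U_2$ is also saturated, since $U_1$ and $U_2$ are direct summands.

\section{Standard modules for the double Yangian}

\subsection{Fused matrices}

We begin with the symmetric case of the fusion procedure; cf.\ \cite{Mo}. A similar calculation is used at the critical level in \cite[Sect.~2.3]{JKMY}. Fix $l\geqslant1$ and let $H\subset(\CC^N)^{\ot l}$ be the space of symmetric tensors. Write $\es_{ab}$ for the action of $e_{ab}\in\gll_N$ on $H$. On $\CC^N\ot H$, with the first factor labelled by $0$, put
$$
\Pi=P_{01}+\dots+P_{0l}=\sum_{a,b}e_{ab}\ot\es_{ba}.
$$
Define
$$
\TT^\pm(v)=T_1^\pm(v_1)\cdots T_l^\pm(v_l),\qquad\text{where}\quad v_a=v+(l-a)h.
$$

\begin{lem}\label{fusion}
The matrices $\TT^\pm(v)$ preserve $H$. Set $\alpha=u-v+(c+1-l)h$ and $\beta=u-v$. There is a series $\phi\in1+\frac h\beta\CC[[h/\beta]]$ such that on $\CC^N\ot H$ we have
\begin{gather}
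R_{0l}(u-v_l)\cdots R_{01}(u-v_1)=1-\frac{h\Pi}{\beta},\label{fusedR}\\
T_0^-(u)\,\TT^+(v)=\phi\,\Big(1+\frac{h\Pi}{\alpha}\Big)\,\TT^+(v)\,T_0^-(u)\,\Big(1-\frac{h\Pi}{\beta}\Big).\label{exch}
\end{gather}
\end{lem}

\begin{proof}
Since $R(-h)=1+P$, relation \eqref{rtt} gives
$$
T^\pm_a(v_a)T^\pm_{a+1}(v_{a+1})(1+P_{a\,a+1})=(1+P_{a\,a+1})T^\pm_{a+1}(v_{a+1})T^\pm_a(v_a),
$$
which implies the first claim. On $\CC^N\ot H$ we have $P_{0a}P_{0b}=P_{0b}P_{ab}=P_{0b}$ for $a\neq b$. For $w_a=w_1+(a-1)h$, induction on the number of factors therefore gives
$$
R_{0l}(w_l)\cdots R_{01}(w_1)=1-\frac{h\Pi}{w_l},\qquad R_{01}(-w_1)\cdots R_{0l}(-w_l)=1+\frac{h\Pi}{w_1}.
$$
The first identity with $w_a=u-v_a$ is \eqref{fusedR}. Repeated use of \eqref{mixed} shows that $T_0^-(u)\TT^+(v)$ equals
$$
\R_{01}(u-v_1+hc)^{-1}\cdots\R_{0l}(u-v_l+hc)^{-1}\,\TT^+(v)\,T_0^-(u)\,\R_{0l}(u-v_l)\cdots\R_{01}(u-v_1).
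$$
Here $\R(w)^{-1}$ is $R(-w)$ times a series in $1+\frac hw\CC[[h/w]]$, and $u-v_1+hc=\alpha$. The two identities now yield \eqref{exch}.
\end{proof}

For $A\in\End H$ put $X_A(v)=\tr_H\big(A\,\TT^+(v)\big)$. By \eqref{adj},
\begin{equation}\label{adjX}
[E_{ab},X_A(v)]=X_{[A,\es_{ba}]}(v).
\end{equation}
For $y=\sum y_{ij}E_{ij}$ set $x_y(u)=\sum y_{ij}x_{ij}(u)$ and
$$
x_y^{(l)}(v)=x_y(v+(l-1)h)\cdots x_y(v+h)\,x_y(v).
$$
Suppose that $y$ is traceless and of rank one. Then $y_{ij}=\xi_i\eta_j$ for a row $\xi$ and a column $\eta$ with $\xi\eta=0$. The operator $A_y=\eta^{\ot l}\xi^{\ot l}\in\End H$ satisfies
\begin{equation}\label{Xy}
X_{A_y}(v)=\xi^{\ot l}\,\TT^+(v)\,\eta^{\ot l}=(-h)^l\,x_y^{(l)}(v).
\end{equation}

In particular, let $A=A_{E_{ij}}$ with $i\neq j$. This is the restriction of $e_{ji}^{\ot l}$ to $H$, so that
\begin{equation}\label{kill}
A\es_{pa}=0\quad\text{for }p\neq i,\qquad \es_{bq}A=0\quad\text{for }q\neq j.
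\end{equation}
Take the $(a,b)$ entry of \eqref{exch} in the factor $0$, multiply it by $A$ and take the trace over $H$. With the arguments $u$ of $t^-$ and $v$ of $X$ omitted, we find
\begin{equation}\label{four}
\phi^{-1}\,t^-_{ab}\,X_A=X_A\,t^-_{ab}+\frac h\alpha X_{A\es_{ia}}\,t^-_{ib}-\frac h\beta X_{\es_{bj}A}\,t^-_{aj}-\frac{h^2}{\alpha\beta}X_{\es_{bj}A\es_{ia}}\,t^-_{ij}.
\end{equation}

\subsection{Singular vectors}

For the rest of this section $c=k$. For $i<j$ define
$$
s_{ij}=x^{(l_{ij})}_{E_{ij}}(-\lambda_jh)\,v_\Lambda=x_{ij}\big((k-\lambda_i)h\big)\cdots x_{ij}\big((1-\lambda_j)h\big)\,x_{ij}(-\lambda_jh)\,v_\Lambda\in\Vc(\Lambda).
$$
Its classical limit is $E_{ij}(-1)^{l_{ij}}v_\Lambda$.

\begin{lem}\label{sing}
There are complex numbers $\phi_r$, depending on $i$ and $j$, such that
$$
t_{ab}^{(r)}s_{ij}=h^{r-1}\big(\phi_r\,\delta_{ab}+\phi_{r-1}E_{ab}\big)s_{ij}\qquad\text{for all }a\leqslant j,\ b\geqslant i,\ r\geqslant1.
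$$
\end{lem}

\begin{proof}
Take $l=l_{ij}$ and $v=-\lambda_jh$ in \eqref{four}. Then $\alpha=u+\lambda_ih$, $\beta=u+\lambda_jh$, and $\phi$ takes the form $\sum_{r\geqslant0}\phi_r(h/u)^r$. For $a\leqslant j$ and $b\geqslant i$, formula \eqref{ev} gives
$$
t^-_{ib}(u)v_\Lambda=\delta_{ib}\frac\alpha u\,v_\Lambda,\qquad t^-_{aj}(u)v_\Lambda=\delta_{aj}\frac\beta u\,v_\Lambda,\qquad t^-_{ij}(u)v_\Lambda=0.
$$
Thus the denominators $\alpha$ and $\beta$ cancel when \eqref{four} is applied to $v_\Lambda$. By \eqref{kill} we have $\delta_{ib}A\es_{ia}-\delta_{aj}\es_{bj}A=[A,\es_{ba}]$. Using \eqref{adjX} we obtain
$$
\phi^{-1}t^-_{ab}(u)X_Av_\Lambda=X_A\Big(\delta_{ab}+\frac huE_{ab}\Big)v_\Lambda+\frac huX_{[A,\es_{ba}]}v_\Lambda=\Big(\delta_{ab}+\frac huE_{ab}\Big)X_Av_\Lambda.
$$
Since $X_Av_\Lambda=(-h)^ls_{ij}$, it remains to compare the coefficients of $u^{-r}$.
\end{proof}

Let $\varepsilon\colon\Vc(\Lambda)\to M[[h]]$ be the projection induced by the counit $t_{ij}^{(-r)}\mapsto0$ of $\Yp$. By \eqref{adj} it commutes with $\gll_N$. Define
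$$
\Jc(\Lambda)=\{w\in\Vc(\Lambda):\varepsilon(aw)=0\text{ for all }a\in\DY_k\},\qquad\Lc(\Lambda)=\Vc(\Lambda)/\Jc(\Lambda).
$$
Clearly $\Jc(\Lambda)$ is a closed saturated $\DY_k$-submodule. As $\Yp$ preserves $\ker\varepsilon$, the factorization of $\DY_k$ gives the following criterion for a closed $\CC[[h]]$-submodule $U$:
\begin{equation}\label{crit}
\text{if $\varepsilon(U)=0$ and the Yangian preserves $U$, then $U\subseteq\Jc(\Lambda)$.}
\end{equation}

\begin{thm}\label{flat}
The $\DY_k$-module $\Lc(\Lambda)$ is topologically free and its classical limit is $L(\Lambda)$. The submodule $\Jc(\Lambda)$ is the closure of $\Yp\,\U(\gll_N)s_{1N}$. It contains all the vectors $s_{ij}$ with $i<j$, as well as every proper closed saturated submodule of $\Vc(\Lambda)$.
\end{thm}

\begin{proof}
For $(i,j)=(1,N)$, Lemma \ref{sing} applies to all $a$ and $b$. Together with \eqref{adj}, it shows that the Yangian preserves the closed span of $\U(\gll_N)s_{1N}$. This span is annihilated by $\varepsilon$. Hence the closure $\Jc'$ of $\Yp\,\U(\gll_N)s_{1N}$ is a $\DY_k$-submodule, and $\Jc'\subseteq\Jc(\Lambda)$ by \eqref{crit}.

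The classical limit of $\Jc(\Lambda)$ is annihilated by the classical limit of $\varepsilon$, so it is a proper submodule of $V(\Lambda)$. By Lemma \ref{classical}(a),
$$
J(\Lambda)\subseteq\bar{\Jc}'\subseteq\bar{\Jc}(\Lambda)\subseteq J(\Lambda).
$$
Lemma \ref{hadic} now gives $\Jc'=\Jc(\Lambda)$ and the first assertion.

Suppose that the image of some $s_{ij}$ in $\Lc(\Lambda)$ is nonzero, and write it as $h^pw$ with $\bar w\neq0$. Lemma \ref{sing} with $(a,b,r)=(j,i,2)$ gives $E_{ji}(1)\bar w=0$. The eigenvalue of $E_{ii}-E_{jj}$ on $\bar w$ is $\lambda_i-\lambda_j+2l_{ij}=k+1+l_{ij}$. This contradicts Lemma \ref{classical}(c).

Finally, let $U$ be a proper closed saturated submodule. By Lemma \ref{hadic}(b), $\bar U$ is proper, so $\bar U\subseteq J(\Lambda)$. Suppose that the projection $\pi\colon U\to\Lc(\Lambda)$ is nonzero, and take the largest $p$ with $\pi(U)\subseteq h^p\Lc(\Lambda)$. Then $h^{-p}\pi$ induces a nonzero homomorphism $\bar U=U/hU\to L(\Lambda)$, contrary to Lemma \ref{classical}(b).
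\end{proof}

\subsection{Integrability relations}

The next proof quantizes two classical tools: the annihilating fields of standard modules \cite{MP} and the vanishing of $x_\theta^{k+1}$ on their top components \cite{FZ}. The role of the field is played by a fused version of the quantum current $T^+(v)T^-(v)^{-1}$ of \cite{RS}.

\begin{pro}\label{integr}
For every $y\in\g_1$ of rank one, $x_y^{(k+1)}(v)\,v_\Lambda$ lies in $\Jc(\Lambda)$.
\end{pro}

\begin{proof}
Take $l=k+1$, so that $\alpha=\beta$ in Lemma \ref{fusion}. By \eqref{ev}, the operator $F=v_1\cdots v_l\,\TT^-(v)$ on $H\ot M$ is polynomial in $v$ and $h$, and it is congruent to $v^l$ modulo $h$. Let $Q$ be its adjugate, so that $QF=FQ=\Delta$ for a nonzero $\Delta\in\CC[v,h]$. By \eqref{rtt} and \eqref{fusedR}, on $\CC^N\ot H\ot M$ we have
$$
(1-h\Pi/\beta)\,T_0^-(u)\,F=F\,T_0^-(u)\,(1-h\Pi/\beta).
$$
Multiply this by $Q$ on both sides, cancel $\Delta$ and combine the result with \eqref{exch}. On the same space we get
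\begin{equation}\label{current}
T_0^-(u)\,\TT^+(v)Q=\phi\,(1+h\Pi/\beta)\,\TT^+(v)Q\,(1-h\Pi/\beta)\,T_0^-(u).
\end{equation}

Let $\Rc\subset\End H$ be the span of the $A_y$ with $y$ traceless of rank one. These matrices $y$ form a single conjugacy class. Hence $\Rc$ is the $\gll_N$-module generated by $A_{E_{1N}}$ under commutators with the $\es_{ab}$. The vector $\es_{qp}\eta^{\ot l}$ is $\eta_p$ times a vector independent of $p$. Likewise, $\xi^{\ot l}\es_{pa}$ is $\xi_p$ times a covector independent of $p$. As $\sum_p\xi_p\eta_p=0$, it follows that
\begin{equation}\label{traceless}
\sum_p\es_{qp}\,A\,\es_{pa}=0\qquad\text{for all }A\in\Rc\text{ and all }a,q.
\end{equation}

Put $Z_A=\tr_H\big(A\,\TT^+(v)Q\big)$, which is a map $M\to\Vc(\Lambda)[[v]]$. Multiply \eqref{current} by $A\in\Rc$ and take the trace over $H$. The term which is quadratic in $\Pi$ vanishes by \eqref{traceless}, so for $w\in M$ we have
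$$
t^-_{ab}(u)\,Z_Aw=\phi\sum_q\Big(\delta_{aq}Z_A+\frac h\beta Z_{[A,\es_{qa}]}\Big)\Big(\delta_{qb}+\frac huE_{qb}\Big)w.
$$
Let $U$ be the closed span of the coefficients of all $Z_Aw$ with $A\in\Rc$ and $w\in M$. The right hand side equals $\delta_{ab}Z_Aw$ modulo $hU$. Therefore all $t^{(r)}_{ab}$ with $r\geqslant 1$ preserve $U$.

Next, $\varepsilon(Z_Aw)=\tr_H(AQ)w$. By \eqref{adj}, $F$ and $Q$ commute with all $E_{ab}-\es_{ba}$, and hence
$$
[E_{ab},\tr_H(AQ)]=\tr_H\big([A,\es_{ba}]\,Q\big).
$$
For $A=A_{E_{1N}}$ this shows that $\tr_H(AQ)$ raises the eigenvalues of $E_{11}-E_{NN}$ by $2k+2$. On $M$ these eigenvalues lie between $-k$ and $k$, so this operator is zero. The same formula then gives $\tr_H(AQ)=0$ for all $A\in\Rc$. By \eqref{crit} we conclude that $U\subseteq\Jc(\Lambda)$.

Let $B\subset\CC^N$ be the span of the last $N-m$ basis vectors. A rank one $y\in\g_1$ corresponds to a pair $\xi,\eta$ with $\xi B=0$ and $\eta\in B$. The $l$-th tensor powers of vectors of $B$ span $H_B=H\cap B^{\ot l}$. Hence $U\subseteq\Jc(\Lambda)$ implies that $\xi^{\ot l}\,\TT^+(v)Q$ maps $H_B\ot M$ to $\Jc(\Lambda)[[v]]$.

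Set $M_0=\{w\in M:\g_1w=0\}$. By \eqref{ev}, $T^-(u)$ preserves $B\ot M_0$. Thus $F(\eta^{\ot l}\ot v_\Lambda)$ is a polynomial in $v$ and $h$ with coefficients in $H_B\ot M_0$. Applying $\xi^{\ot l}\,\TT^+(v)Q$ to it and using \eqref{Xy}, we obtain
$$
\Delta\,(-h)^l\,x_y^{(l)}(v)\,v_\Lambda=0\qquad\text{in }\Lc(\Lambda)[[v]].
$$
The proposition follows, as $\Lc(\Lambda)[[v]]\cong L(\Lambda)[[h,v]]$ is torsion-free over $\CC[[h,v]]$.
\end{proof}

\subsection{The simple quotient}

\begin{thm}\label{simple}
The submodule $\Jc(k\Lambda_0)$ is the largest proper ideal of the quantum vertex algebra $\Vc_k(\sll_N)$. As an ideal it is generated by
$$
s_{1N}=x_{1N}(kh)\cdots x_{1N}(h)\,x_{1N}(0)\vac .
$$
The quotient $\Lc_k(\sll_N)=\Lc(k\Lambda_0)$ is a quantum vertex algebra whose classical limit is the simple affine vertex algebra $L(k\Lambda_0)$.
\end{thm}

\begin{proof}
Write $\Vc=\Vc_k(\sll_N)$ and $\Jc=\Jc(k\Lambda_0)$. The span of the coefficients of all $t^+_{\bi\bj}(u)\vac$ contains every monomial in the generators of $\Yp$, multiplied by a power of $h$. Hence a $\CC[[h]]$-linear map sends $\Vc$ to a closed saturated submodule as soon as it sends these coefficients there.

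With this observation, \eqref{ymap} shows that $Y(z)$ maps $\Vc\ot\Jc$ to $\Jc$. Lemma \ref{braid}, applied to $U_1=\Vc$, $U_2=\Jc$ and all pairs of multi-indices, shows that $\Sc(z)$ preserves $\Vc\ot\Jc$. So does $\Sc(z)^{-1}=\sum_{n\geqslant0}(1-\Sc(z))^n$. By the second identity in \eqref{axioms}, $\Sc(z)$ then preserves $\Jc\ot\Vc$.

The vector $Ds_{1N}$ is the coefficient of $v$ in $x^{(k+1)}_{E_{1N}}(v)\vac$, so it lies in $\Jc$ by Proposition \ref{integr}. Since $D$ is a derivation of $\Yp$ which commutes with $\gll_N$, Theorem \ref{flat} gives $D\Jc\subseteq\Jc$. The last identity in \eqref{axioms} now shows that $Y(z)$ maps $\Jc\ot\Vc$ to $\Jc$. Thus $\Jc$ is an ideal, and the classical limit of the quotient is given by Theorem \ref{flat}.

Every ideal $U$ is preserved by the series $Y(t^{(-1)}_{ij}\vac,z)$, whose coefficients lift the action of $\wsll_N$. This is all that is needed in the last paragraph of the proof of Theorem \ref{flat}, so a proper ideal $U$ lies in $\Jc$. If it also contains $s_{1N}$, then $\bar U=J(k\Lambda_0)$, and $U=\Jc$ by Lemma \ref{hadic}(b).
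\end{proof}

\section{Principal subspaces for \texorpdfstring{$\Vc_c(\sll_N)$ and $\Lc(\Lambda)$}{Vc(slN) and L(Lambda)}}

\subsection{Principal subspaces of vacuum modules}

Let $W$ be the closed unital subalgebra of $\Yp$ generated by the $t^{(-r)}_{ij}$ with $i\leqslant m<j$ and $r\geqslant1$. We identify it with $W\vac\subset\Vc_c(\sll_N)$. For $N=2$ this is the principal subspace of \cite{BK}, and the next proposition extends \cite[Thm.~4.3]{BK}.

\begin{pro}\label{sub}
The submodule $W$ is saturated and $\bar W=\U(\g_1^-)$. It is a quantum vertex subalgebra of $\Vc_c(\sll_N)$ for every $c\in\CC$.
\end{pro}

\begin{proof}
For $i,p\leqslant m<j,q$, relation \eqref{rtt} reads
$$
[x_{ij}(u),x_{pq}(v)]=h\,\frac{x_{pj}(u)x_{iq}(v)-x_{pj}(v)x_{iq}(u)}{u-v}.
$$
Thus the generators commute modulo $hW$, and $W$ is the closed span of the ordered monomials. Their classical limits form a basis of $\U(\g_1^-)$, so Lemma \ref{hadic}(c) gives the first claim.

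For $l=1$, formula \eqref{four} becomes
$$
\phi^{-1}t^-_{ab}\,t^+_{ij}=t^+_{ij}\,t^-_{ab}+\frac h\alpha\,t^+_{aj}\,t^-_{ib}-\frac h\beta\,t^+_{ib}\,t^-_{aj}-\frac{h^2}{\alpha\beta}\,t^+_{ab}\,t^-_{ij}.
$$
Take $i\leqslant m<j$ and use induction on the length of monomials in $W$. If $a\leqslant m<b$, all four factors $t^-$ on the right have indices of this same kind. Hence
\begin{equation}\label{w1}
t^-_{ab}(u)W=0\qquad\text{for }a\leqslant m<b.
\end{equation}
If $a,b\leqslant m$, only the first two terms survive on $W$. If $a,b>m$, only the first and the third survive. In both cases the remaining factors $t^+$ lie in $hW$, so that
\begin{equation}\label{w2}
t^-_{ab}(u)\text{ preserves }W\qquad\text{for }a,b\leqslant m\text{ and for }a,b>m.
\end{equation}

Let $\mathcal P$ consist of the pairs $(\bi,\bj)$ with $i_s\leqslant m<j_s$ for all $s$. For these pairs the coefficients of $t^+_{\bi\bj}(u)$ are, up to signs and powers of $h$, all the monomials in the generators of $W$. Let $B$ again be the span of the last $N-m$ basis vectors of $\CC^N$. By \eqref{w1} and \eqref{w2}, $T^-(u)$ preserves $B\ot W$, and hence so does its inverse. Therefore \eqref{ymap} shows that $Y(z)$ maps $W\ot W$ to $W$.

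For the same reason condition (2) of Lemma \ref{braid} holds with $U_1=U_2=W$. Condition (1) holds as well: $t^-_{\bi\bp}$ preserves $W$ if all $p_s\leqslant m$, and annihilates $W$ otherwise. Thus $\Sc(z)$ preserves $W\ot W$.
\end{proof}

\begin{rem}\label{nogo}
Let $N\geqslant3$ and let $\mathfrak n$ consist of the strictly upper triangular matrices. Then there is no closed saturated $U\subset\Vc_c(\sll_N)$ such that $\bar U=\U(\mathfrak n^-)\vac$ and $\Sc(z)$ preserves $U\ot U$. Indeed, let $\sigma$ be the coefficient of $z^{-1}$ in the classical limit of $h^{-1}(\Sc(z)-1)$. It would preserve $\bar U\ot\bar U$. The terms of order $h^2$ in \eqref{smap} for $n=1$ and $u=0$ give
$$
\sigma\big(E_{12}(-1)\vac\ot b\big)=\sum_p\big(E_{1p}(-1)\vac\ot E_{p2}b-E_{p2}(-1)\vac\ot E_{1p}b\big).
$$
For $b=E_{23}(-1)\vac$, the component whose first factor has weight zero is $(E_{11}-E_{22})(-1)\vac\ot E_{13}(-1)\vac$. It does not belong to $\bar U\ot\bar U$.
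\end{rem}

\subsection{Presentations and bases}

Define the principal subspace of $\Lc(\Lambda)$ by
$$
W_{\Lc(\Lambda)}=W\,v_\Lambda\subset\Lc(\Lambda).
$$
Let $\Ic_\Lambda$ be the closed left ideal of $W$ generated by the coefficients of the series
\begin{equation}\label{rel1}
x_y(u+kh)\cdots x_y(u+h)\,x_y(u),\qquad y\in\g_1,
\end{equation}
and by the elements
\begin{equation}\label{rel2}
x_y\big((k-\lambda_i)h\big)\cdots x_y\big((1-\lambda_j)h\big)\,x_y(-\lambda_jh),\qquad y\in\g_1^{ij},\quad i\leqslant m<j,
\end{equation}
where $y$ runs over matrices of rank one. No saturation is taken in this definition.

\begin{thm}\label{main}
Let $N\geqslant2$ and $1\leqslant m<N$, and let $\Lambda$ be any dominant integral weight of level $k\geqslant1$.
\begin{enumerate}
\item $W_{\Lc(\Lambda)}$ is a closed saturated submodule of $\Lc(\Lambda)$ with classical limit $W_{L(\Lambda)}$.
\item The left ideal $\Ic_\Lambda$ is saturated, $\bar\Ic_\Lambda=I_\Lambda$, and the map $a\mapsto av_\Lambda$ induces an isomorphism $W/\Ic_\Lambda\cong W_{\Lc(\Lambda)}$.
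\item In each admissible monomial fix any order of the factors and replace $E_{ij}(-r)$ by $t^{(-r)}_{ij}$. Applied to $v_\Lambda$, these elements form a topological basis of $W_{\Lc(\Lambda)}$.
\item $W_{\Lc(k\Lambda_0)}$ is a quantum vertex subalgebra of $\Lc_k(\sll_N)$, and its classical limit is the vertex algebra $W_{L(k\Lambda_0)}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\mathcal K$ be the kernel of the map $W\to\Lc(\Lambda)$, $a\mapsto av_\Lambda$. It is a closed saturated left ideal, and it contains \eqref{rel1} by Proposition \ref{integr}.

We show that it contains \eqref{rel2}. Put $l=l_{ij}$ and consider the linear map $\sll_N^{\ot l}\to\Lc(\Lambda)$ given by
$$
y_1\ot\dots\ot y_l\mapsto x_{y_1}\big((k-\lambda_i)h\big)\cdots x_{y_l}(-\lambda_jh)\,v_\Lambda .
$$
It commutes with all $E_{ab}$, $a<b$, by \eqref{adj} and $E_{ab}v_\Lambda=0$. Hence its kernel is invariant under conjugation by upper unitriangular matrices. By Theorem \ref{flat} the kernel contains $E_{ij}^{\ot l}$. The conjugates of $E_{ij}$ include all matrices $\sum\xi_a\eta_bE_{ab}\in\g_1^{ij}$ with $\xi_i=\eta_j=1$. Their scalar multiples are Zariski dense in the set of rank one matrices in $\g_1^{ij}$. So the kernel contains $y^{\ot l}$ for every $y$ in this set, and $\Ic_\Lambda\subseteq\mathcal K$.

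The classical limits of \eqref{rel1} and \eqref{rel2} are the generators \eqref{clrel} of $I_\Lambda$. On the other hand, $\bar{\mathcal K}$ annihilates $v_\Lambda$ in the classical limit of $\Lc(\Lambda)$, which is $L(\Lambda)$ by Theorem \ref{flat}. Theorem \ref{trup} therefore gives
$$
I_\Lambda\subseteq\bar\Ic_\Lambda\subseteq\bar{\mathcal K}\subseteq I_\Lambda .
$$
By Lemma \ref{hadic}(b) we get $\Ic_\Lambda=\mathcal K$, which proves (2).

It follows that $W/\Ic_\Lambda\to\Lc(\Lambda)$ is a map of topologically free modules whose classical limit is the inclusion $W_{L(\Lambda)}\subset L(\Lambda)$. By Theorem \ref{trup} and Lemma \ref{hadic}, the lifted admissible monomials form a topological basis of $W/\Ic_\Lambda$, and their images form a topological basis of a closed saturated submodule of $\Lc(\Lambda)$. This proves (1) and (3). Part (4) follows from (1), Proposition \ref{sub} and Theorem \ref{simple}.
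\end{proof}

\subsection{Quasi-particle bases in type \texorpdfstring{$A_1^{(1)}$}{A1(1)} for all \texorpdfstring{$t$}{t}}

From now on $N=2$ and $\Lambda=k_0\Lambda_0+k_1\Lambda_1$. In the notation of \cite{BK}, put $x(-r)=t_{12}^{(-r)}$ and $x^+(u)=x_{12}(u)$. Then $W=\CC[x(-1),x(-2),\dots][[h]]$ as an algebra. For $t\in\CC$ let
$$
x^{+,t}_{(l)}(u)=\sum_{r\geqslant l}x^t_{(l)}(-r)\,u^{r-l}=x^+(u)\,x^+(u+th)\cdots x^+(u+(l-1)th).
$$
Let $\Ic^t_\Lambda$ be the closed ideal of the algebra $W$ generated by $x^{+,t}_{(k_0+1)}(0)$ and by the coefficients of $x^{+,t}_{(k+1)}(u)$. The ideal $\Ic^t$ of \cite{BK} is the smallest closed saturated ideal containing these coefficients. It is an ideal of the quantum vertex algebra $W\subset\Vc_k(\sll_2)$ by \cite[Prop.~4.5]{BK}.

\begin{thm}\label{allt}
For all $t\in\CC$ and all $\Lambda$, the quotient $W/\Ic^t_\Lambda$ is topologically free with classical limit $W_{L(\Lambda)}$. The monomials $x^t_{(l_r)}(n_r)\cdots x^t_{(l_1)}(n_1)$ satisfying \eqref{cond} form a topological basis of it. Moreover, $\Ic^t=\Ic^t_{k\Lambda_0}$, so the classical limit of the quantum vertex algebra $W/\Ic^t$ is the vertex algebra $W_{L(k\Lambda_0)}$.
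\end{thm}

\begin{proof}
We claim that $\Ic^t_\Lambda$ is saturated and has classical limit $I_\Lambda$. This is clear for $\Ic^0_\Lambda=I_\Lambda[[h]]$. For $\Ic^1_\Lambda=\Ic_\Lambda$ it is Theorem \ref{main}(2). For $t\neq0$, consider the continuous $\CC$-algebra automorphism of $W$ which fixes all $x(-r)$ and sends $h$ to $th$. It maps $\Ic^1_\Lambda$ onto $\Ic^t_\Lambda$ and induces the identity modulo $h$, which proves the claim.

In particular, $\Ic^t=\Ic^t_{k\Lambda_0}$. The remaining assertions follow from Lemma \ref{hadic}, because $x^t_{(l)}(n)$ has classical limit $x_{l\alpha}(n)$.
\end{proof}

To distinguish the values of $t$ we use the functional model of Feigin and Stoyanovsky \cite{FS}. A symmetric polynomial $f\in\CC[h][z_1,\dots,z_n]$ defines a $\CC[[h]]$-linear map $\hat f\colon W\to\CC[[h]]$ by
$$
\hat f\big(x^+(z_1)\cdots x^+(z_n)\big)=f(z_1,\dots,z_n),
$$
with $\hat f=0$ on monomials of length different from $n$.

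\begin{pro}\label{pm}
We have $W\cap\Jc(k\Lambda_0)=\Ic^1=\Ic^{-1}$. If $t\neq\pm1$, in particular if $t=0$, then $\Ic^t$ is not contained in any proper ideal of $\Vc_k(\sll_2)$.
\end{pro}

\begin{proof}
The first equality is Theorem \ref{main}(2), and the second follows by the shift $u\mapsto u-kh$. If $\Ic^t$ lies in a proper ideal, then $\Ic^t\subseteq\Ic^1$ by Theorem \ref{simple}. Take
$$
f=\sum_{1\leqslant i<j\leqslant k+1}\big((z_i-z_j)^2-(i-j)^2h^2\big).
$$
Then $\hat f\big(x^{+,t}_{(k+1)}(u)\big)=(t^2-1)h^2\sum_{i<j}(i-j)^2$. Thus $\hat f$ annihilates $\Ic^1$, and it annihilates $\Ic^t$ only if $t^2=1$.
\end{proof}

\subsection{Relations with arbitrary shifts}

For $a=(a_0,\dots,a_k)\in\CC^{k+1}$ let $\Ic(a)$ be the smallest closed saturated ideal of the algebra $W$ which contains the coefficients of
$$
\rho(z)=x^+(z+a_0h)\cdots x^+(z+a_kh).
$$
Its classical limit contains $I_{k\Lambda_0}$, so the classical limit of $W/\Ic(a)$ is a quotient of $W_{L(k\Lambda_0)}$. Flat deformations of related monomial ideals were studied by Feigin and Odesskii \cite{FO}.

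\begin{thm}\label{shifts}
The canonical map from $W_{L(k\Lambda_0)}$ onto the classical limit of $W/\Ic(a)$ is bijective if and only if $a_0,\dots,a_k$, suitably ordered, form an arithmetic progression, possibly constant.
\end{thm}

\begin{proof}
For a progression with difference $t$, a shift of $z$ gives $\Ic(a)=\Ic^t$, and Theorem \ref{allt} applies. Assume from now on that the $a_i$ do not form a progression in any order.

\emph{Step 1.} Consider the morphism $\pi$ from $\CC^2$ to the affine space of monic polynomials of degree $k+2$ given by
$$
\pi(y,z)=(X-y)\,p(X),\qquad p(X)=\prod_{i=0}^k(X-z-a_i).
$$
We claim that it is a closed embedding. It is finite, because $y$ and $z+a_0$ are roots of $\pi(y,z)$. Its partial derivatives are $-p(X)$ and $-(X-y)p'(X)$. If they are proportional, then $p(X)=(X-y)^{k+1}$ and all $a_i$ are equal. Hence the differential of $\pi$ is everywhere injective.

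Suppose that $\pi(y,z)=\pi(y',z')$ for two distinct points. Then $d=z'-z\neq0$. In the group ring of $(\CC,+)$ over $\ZZ$, with basis $q^b$ for $b\in\CC$, the equality of the multisets of roots reads
$$
(q^d-1)\sum_iq^{a_i}=q^{y-z}-q^{y'-z}.
$$
Passing to the group $\CC/d\ZZ$, we find $y-y'=nd$ with $n\in\ZZ$. The group ring of $\CC$ is a domain, so $\sum_iq^{a_i}=q^{y'-z}(q^{nd}-1)/(q^d-1)$. Summing the coefficients gives $n=k+1$, so the $a_i$ form a progression with difference $d$. This contradiction shows that $\pi$ is injective.

A finite injective morphism with everywhere injective differential is a closed embedding \cite[Thm.~14.9]{Ha}, which proves the claim. Consequently there is a symmetric polynomial $f_1$ in $k+2$ variables with $f_1(y,z+a_0,\dots,z+a_k)=z$. Its homogenization $f$ with respect to $h$ satisfies
\begin{equation}\label{sep}
f(y,z+a_0h,\dots,z+a_kh)=h^{e}z\qquad\text{for some }e\geqslant0.
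\end{equation}

\emph{Step 2.} Suppose that the classical limit of $\Ic(a)$ equals $I_{k\Lambda_0}$. By Lemma \ref{hadic}(b), $\Ic(a)$ is then the closed ideal generated by the coefficients of $\rho(z)$. Write
$$
x^+(y)\rho(z)=\sum_{r,s\geqslant0}b_{rs}\,y^rz^s .
$$
The elements of $\Ic(a)$ which are homogeneous of length $k+2$ form the closed span $U$ of the $b_{rs}$, so $U$ is saturated. By successive approximation, each element of $U$ is therefore of the form $\sum c_{rs}b_{rs}$, with $c_{rs}\in\CC[[h]]$ tending to zero $h$-adically.

Both $b_{01}$ and $(k+1)b_{10}$ have the classical limit $(k+1)x(-2)x(-1)^{k+1}$. Hence $b_{01}-(k+1)b_{10}\in hU$. This gives a relation $\sum c_{rs}b_{rs}=0$ with $c_{01}\equiv1\bmod h$. Applying $\hat f$ to it and using \eqref{sep}, we get $h^ec_{01}=0$, a contradiction.
\end{proof}

\end{document}
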